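\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
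\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}

\title{The Homotopy Type of Deformed Affine Springer Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lattices on which a formal meromorphic connection has a pole of bounded order form an ind-projective variety. Frenkel and Zhu introduced it, for any complex reductive group, as a deformation of an affine Springer fiber. This paper compares the two spaces. Suppose that all horizontal sections of the adjoint connection are semisimple. Then the deformed fiber is homotopy equivalent to an explicit ordinary affine Springer fiber, and both carry the same representation of the affine Weyl group. Their points can be matched, biholomorphically in each Schubert cell, so that the connection and the Higgs field have conjugate polar parts. Slopes and ramification are arbitrary, and the affine Springer fiber of every regular semisimple element occurs. For the remaining connections a finite Springer fiber enters, and the comparison becomes a spectral sequence. For ${\rm GL}_n$ it converges to the whole homology, in general to the coinvariants under a finite group.
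\end{abstract}

\noindent
{\it 2020 Mathematics Subject Classification:} 14M15; 34M35; 14D24

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\fg$, and let $\OO=\C[[t]]$ and $F=\C((t))$. An element $A\in\fg(F)$ defines a connection ${\rm d}+A\,\frac{{\rm d}t}{t}$ on the formal punctured disk. Its lattices of Poincar\'e rank at most $r$ form the {\it deformed affine Springer fiber}
\begin{gather}\label{1.1}
Y_r(A)=\Big\{gG(\OO)\in G(F)/G(\OO)\ \Big|\ \Ad(g^{-1})A+g^{-1}\,t\frac{{\rm d}g}{{\rm d}t}\in t^{-r}\fg(\OO)\Big\}.
\end{gather}
There is a version for each parahoric subgroup of $G(F)$. This paper is about the topology of these spaces.

If the derivative in \eqref{1.1} is dropped, the connection becomes a Higgs field $\gamma$, and one obtains the affine Springer fiber of $t^r\gamma$. We call it $\Sp_r(\gamma)$. For regular semisimple $\gamma$ it has been studied intensively since the work of Kazhdan and Lusztig \cite{KL88}, see the survey \cite{Yu17}. Bezrukavnikov computed its dimension \cite{Be96}. Lusztig constructed an action of the affine Weyl group on the homology of the Iwahori version \cite{Lu96}.

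Much less is known about $Y_r(A)$. Frenkel and Zhu \cite{FZ10} introduced it in order to prove that every formal connection has an oper structure. They showed that it is finite dimensional, and they extended Lusztig's construction to it. They also put a parameter $\lambda$ in front of the derivative in \eqref{1.1}. This gives a family with an ordinary affine Springer fiber at $\lambda=0$ and the deformed one at $\lambda=1$. Their paper leaves open how the members of such a family are related. Does the deformation change the topology? Are the representations of the affine Weyl group new? These are local analogues of the comparison between de Rham and Dolbeault spaces in non-abelian Hodge theory.

There are two difficulties. The fiber at $\lambda=0$ depends on the matrix $A$ and not only on its gauge class, so the right Higgs field has to be chosen. And the fibers are singular and in general reducible, so no general fibration theorem applies.

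We answer both questions for all connections whose adjoint connection has only semisimple horizontal sections. For ${\rm GL}_n$ these are the direct sums of pairwise nonisomorphic irreducible connections. For any $G$ they include the generic connections of each irregular type. The Higgs field $\gamma$ is the sum of the irregular type and a suitably normalized formal residue, and the result is a homotopy equivalence
\[
Y_r(A)\simeq\Sp_r(\gamma).
\]
In the Iwahori case it identifies the representation of Frenkel and Zhu with that of Lusztig.

Section~\ref{c2} fixes the notation and recalls the normal form of a formal connection, written in a grading of the loop algebra. It defines {\it weakly toral} and {\it toral} pairs. They describe the connections above, respectively those among them whose irregular type is regular.

Section~\ref{c3} contains the main result, Theorem~\ref{t3.1}. It gives more than the homotopy equivalence. There is one bijection of the affine flag variety, independent of $r$, under which the whole polar part of the Higgs field becomes the polar part of the connection. It is biholomorphic on each Schubert cell, and for a toral pair it is algebraic there. It is obtained by integrating a vector field in $\lambda$. The vector field is triangular, and therefore no solution leaves the cell.

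Section~\ref{c4} treats arbitrary connections. Here $Y_r(A)$ can have twice the dimension of $\Sp_r(\gamma)$. Theorem~\ref{t4.1} accounts for the difference by a Springer fiber of a finite dimensional reductive group. This result is less complete than Theorem~\ref{t3.1}. It is a spectral sequence, and for groups other than ${\rm GL}_n$ it sees only the coinvariants of the homology under a component group. It degenerates for all regular singular connections (Corollary~\ref{t4.2}).

The closest earlier comparison is due to Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY25}. They attach to a {\it homogeneous} element a de Rham and a Dolbeault moduli space on $\mathbb P^1$ and show that both have the cohomology of its affine Springer fiber. Their de Rham space is not the space \eqref{1.1}. Regular singular connections with $G={\rm GL}_n$ and $r=1$ occur as summands of quantum connections, and their framed moduli are studied in \cite{KS26,Co26}. The stack of all formal connections is studied in \cite{Ra15}.

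Several tools below are known. The normal form comes from \cite{BV83}. Moy--Prasad gradings were applied to connections by Bremer and Sage \cite{BS18}. Lemma~\ref{t2.2} and its use for transversality go back to the paving of equivalued affine Springer fibers by Goresky, Kottwitz and MacPherson \cite{GKM06}. Trivializing a family by a time dependent vector field is Moser's method. Section~\ref{c4} uses the generalized Springer correspondence.

\section{Connections, Higgs fields and their polar parts}\label{c2}

\subsection{Definitions}

Fix a maximal torus $T\subset G$ with Lie algebra $\ft$ and roots $\Phi$. Write $\ft_\Q=X_*(T)\otimes\Q$ and $\fg=\bigoplus_{\alpha\in\Phi\cup\{0\}}\fg_\alpha$. Put $\LL=\fg(F)$ and $\vartheta=t\frac{\rm d}{{\rm d}t}$. Products are computed in a faithful representation of $G$. An element of $\LL$ is called a {\it Higgs field} if $G(F)$ acts on it by conjugation. It is called a {\it connection} if $G(F)$ acts by the gauge action
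\[
g\cdot A=\Ad(g)A-\vartheta(g)g^{-1}.
\]
The {\it horizontal sections} of the adjoint connection are the elements of $\ker(\vartheta+\ad A)\subset\LL$.

Each $y\in\ft_\Q$ defines a parahoric subgroup $P_y\subset G(F)$ with pro-unipotent radical $P_y^+$. Their Lie algebras are
\[
\fp_y=\prod_{n+\alpha(y)\geq0}t^n\fg_\alpha,\qquad
\fp_y^+=\prod_{n+\alpha(y)>0}t^n\fg_\alpha .
\]
For example $P_0=G(\OO)$. Throughout the paper, $P$ is one of these groups, $\fp$ is its Lie algebra, and $\Fl=G(F)/P$. This is an increasing union of projective varieties. It carries the direct limit of their classical topologies. For $p\in P$ we have $p^{-1}\vartheta(p)\in\fp$. Therefore the following definition makes sense.

\begin{Definition}\label{t2.1}\quad
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The {\it polar part} of a connection $A$ at $gP\in\Fl$ is the $P$-orbit of $g^{-1}\cdot A$ in $\LL/\fp$. The polar part of a Higgs field $\gamma$ at $gP$ is the $P$-orbit of $\Ad(g^{-1})\gamma$ in $\LL/\fp$. In both cases $P$ acts on $\LL/\fp$ by conjugation.
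\item[$(b)$] A {\it bound} is a closed $P$-stable subvariety $\Sigma\subset t^{-r}\fp/\fp$ for some $r\geq0$. The set of points of $\Fl$ at which the polar part of $A$ lies in $\Sigma$ is called $Y_\Sigma(A)$. The analogous set for $\gamma$ is called $\Sp_\Sigma(\gamma)$. For $\Sigma=t^{-r}\fp/\fp$ we write $Y_r(A)$ and $\Sp_r(\gamma)$.
\end{enumerate}
\end{Definition}

\subsection{Gradings}

Fix $x\in\ft_\Q$. The derivation $\delta=\vartheta+\ad x$ acts on $t^n\fg_\alpha$ by $n+\alpha(x)$. Its eigenspaces $\LL_d$ are finite dimensional, and the degrees $d$ lie in $\frac1m\Z$ for some $m$. Each $X\in\LL$ is a series $\sum_dX_d$ with degrees bounded below. We have $\LL_{\geq0}=\fp_x$ and $\LL_{>0}=\fp_x^+$. The connected reductive subgroup of $G(F)$ with Lie algebra $\LL_0$ is called $G_x$.

Fix a nondegenerate invariant symmetric form on $\fg$. Extend it $F$-bilinearly and take the coefficient of $t^0$. The resulting form $\langle\ ,\ \rangle$ on $\LL$ is $G(F)$-invariant and pairs $\LL_d$ perfectly with $\LL_{-d}$.

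For $g\in G(F)$ put $\omega(g)=g^{-1}\delta(g)=g^{-1}\vartheta(g)+\Ad(g^{-1})x-x$. Then
\begin{gather}\label{2.1}
g^{-1}\cdot(x+B)=x+\Ad(g^{-1})B+\omega(g),\qquad
\omega(gh)=\Ad(h^{-1})\omega(g)+\omega(h).
\end{gather}
We have $\omega(P)\subset\fp$ and $\omega(G_x)=0$. If $w=t^\mu\dot w$ with $\mu\in X_*(T)$ and $\dot w\in N_G(T)$, then $\omega(w)\in\ft$.

\begin{Lemma}\label{t2.2}
Let $y\in\ft_\Q$ and $d\geq0$. If $X\in\LL_{-d}$ is orthogonal to $\fp_y\cap\LL_d$, then $X$ is nilpotent.
\end{Lemma}

\begin{proof}
$X$ lies in the sum of the spaces $t^n\fg_\alpha$ with $n+\alpha(x)=-d\leq0$ and $n+\alpha(y)>0$. All of them satisfy $\alpha(y-x)>0$. So $X$ lies in the nilradical of a parabolic subalgebra of $\fg(F)$.
\end{proof}

We call $\gamma\in\LL$ {\it graded semisimple} if its components $\gamma_d$ are semisimple and commute with one another. Then there is an orthogonal decomposition into graded subspaces
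\begin{gather}\label{2.2}
\LL=\fa\oplus\fm,\qquad \fm=\bigoplus_{s\geq0}\fm^{(s)}.
\end{gather}
Here $\fa$ is the common centralizer of the $\gamma_d$ with $d\leq0$. The space $\fm^{(s)}$ is the image under $\ad\gamma_{-s}$ of the common centralizer of the $\gamma_d$ with $d<-s$. All $\ad\gamma_d$ preserve the summands, and $\ad\gamma_{-s}$ is bijective on $\fm^{(s)}$.

\begin{Lemma}\label{t2.3}
Let $\gamma$ be graded semisimple. Let $R$ be the set of $\lambda\in\C$ such that $\lambda d+\ad\gamma_0$ is not bijective on $\fm^{(0)}_d$ for some $d>0$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $R$ is countable and does not contain $0$.
\item[$(b)$] For $\lambda\notin R$ and $\xi\in\fm_{>0}$, the equation $(\lambda\delta+\ad\gamma)\eta=\xi$ has a solution $\eta\in\fm_{>0}$ such that $\eta_d$ is a linear function of the $\xi_{d'}$ with $d'\leq d$. Its coefficients are rational functions of $\lambda$ with poles only in $R$.
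\item[$(c)$] If $\fm^{(0)}=0$, then $\xi\in\fm_{\geq0}$ is allowed, only the $\xi_{d'}$ with $d'<d$ occur, and the coefficients are polynomials in $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part $(a)$ holds because $\ad\gamma_0$ is bijective on each $\fm^{(0)}_d$. On $\fm^{(s)}$ write $\lambda\delta+\ad\gamma=D+D'$, with $D=\ad\gamma_{-s}$ for $s>0$ and $D=\lambda\delta+\ad\gamma_0$ for $s=0$. The operator $D$ has degree $-s$, and $D'$ is a sum of operators of degrees $>-s$. For $s>0$, $D$ is bijective. For $s=0$ and $\lambda\notin R$, it is bijective in positive degrees. The solution is $\eta=\sum_{k\geq0}(-D^{-1}D')^kD^{-1}\xi$. This series converges and raises degrees by at least $s$.
\end{proof}

\subsection{Normal forms}

\begin{Definition}\label{t2.4}\quad
\begin{enumerate}\itemsep=0pt
\item[$(a)$] An {\it irregular type} is a pair $(x,Q)$ with $Q\in\LL_{<0}$ graded semisimple. The common centralizer in $\LL$ of the $Q_d$ is called $\fc$. Put $\fh=\fc_0$, and let $H\subset G_x$ be the connected subgroup with Lie algebra $\fh$.
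\item[$(b)$] An element $\Lambda\in\fh$ is {\it nonresonant} if $d+\ad\Lambda$ is bijective on $\fc_d$ for all $d>0$.
\item[$(c)$] Let $\gamma$ be graded semisimple, and put $Q=\sum_{d<0}\gamma_d$. The pair $(x,\gamma)$ is {\it weakly toral} if $\fa$ in \eqref{2.2} is a Cartan subalgebra of $\LL$ and $\gamma_0$ is nonresonant for $(x,Q)$. It is {\it toral} if already $\fc$ is a Cartan subalgebra.
\end{enumerate}
\end{Definition}

A toral pair is weakly toral and has $\fm^{(0)}=0$. For a weakly toral pair, $\gamma$ is regular semisimple with centralizer $\fa$, and $1\notin R$.

Put $\theta=\exp(2\pi{\rm i}x)$. The map $\Ad(t^x)$ identifies $\LL_d$ with $t^d$ times an eigenspace of $\theta$ in $\fg$. It identifies $\fc$ with the twisted loop algebra of a $\theta$-stable Levi subalgebra, and $\fh$ with the fixed points of $\theta$ in this Levi subalgebra. So $H$ is reductive. By \cite[Lemma 8.1]{Ka90}, applied to the simple factors,
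\begin{gather}\label{2.3}
\text{the centralizer in $\fc$ of a Cartan subalgebra of $\fh$ is a Cartan subalgebra of $\LL$.}
\end{gather}

Part $(a)$ of the next lemma is a reformulation of the reduction theory in \cite{BV83}.

\begin{Lemma}\label{t2.5}\quad
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Every connection is gauge equivalent to $x+Q+\Lambda$ for an irregular type $(x,Q)$ and a nonresonant $\Lambda\in\fh$.
\item[$(b)$] If all horizontal sections of the adjoint connection are semisimple, the connection is gauge equivalent to $x+\gamma$ for a weakly toral pair $(x,\gamma)$.
\item[$(c)$] Let $\gamma'\in\LL$ be regular semisimple. For large $r$ there is a toral pair $(x,\gamma)$ such that $\gamma'$ is conjugate to $t^r\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ Let $F_m=\C((t^{1/m}))$, with the automorphism $\sigma\colon t^{1/m}\mapsto{\rm e}^{2\pi{\rm i}/m}t^{1/m}$. By \cite{BV83} there are $m$ and $g\in G(F_m)$ with $g\cdot A=Q'+C$, where $Q'\in t^{-1/m}\ft[t^{-1/m}]$ and $C\in\fg$ commutes with $Q'$. We may suppose that the semisimple part $C_s$ is in $\ft$.

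Choose a $\Q$-linear decomposition $\C=\Q\oplus V$, and let $\mu\in\ft_\Q$ be the rational part of $C_s$. A root which vanishes on $C_s$ vanishes on $\mu$. So $\mu$ commutes with $C$, and the gauge transformation $t^\mu$ replaces $C$ by $C-\mu$. After enlarging $m$, we may therefore suppose that all eigenvalues of $C$ in all representations of $G$ are in $V$.

The element $\theta=\sigma(g)g^{-1}$ satisfies $\vartheta(\theta)=\theta(Q'+C)-(\sigma(Q')+C)\theta$. Decompose it into blocks with respect to the eigenspaces of $Q'$ and $\sigma(Q')$. A block between two different eigenvalues vanishes, as one sees by comparing valuations. Thus $\theta Q'=\sigma(Q')\theta$ and $\vartheta(\theta)=\theta C-C\theta$. As $\ad C$ has no rational eigenvalue $\neq0$, $\theta$ is constant and commutes with $C$. Now $\sigma^m={\rm id}$ gives $\theta^m=1$.

After a constant conjugation, $\theta=\exp(2\pi{\rm i}x)$ with $mx\in X_*(T)$. Then $t^{-x}g$ is in $G(F)$. It transforms $A$ into $x+Q+\Lambda$ with $Q=\Ad(t^{-x})Q'$ and $\Lambda=\Ad(t^{-x})C$. Here $\ad\Lambda$ has no rational eigenvalue $\neq0$.

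$(b)$ Start with the normal form just constructed. The centralizer $\fa_0$ of $\Lambda$ in $\fh$ is the kernel of $\delta+\ad\Lambda$ on $\fc$. It consists of horizontal sections, so of semisimple elements. Thus it is a Cartan subalgebra of $\fh$. After a conjugation in $G_x$, it is contained in $\ft$. Choose $\mu\in\fa_0\cap\ft_\Q$ such that no nonzero weight of $\fa_0$ in $\fc$ vanishes on $\Lambda+\mu$.

The pair $(x-\mu,\,Q+\Lambda+\mu)$ gives the same connection. In its grading, $\fa_0$ and the $Q_d$ keep their degrees. The operator $\delta+\ad\Lambda$ on $\fc$ is unchanged, and its kernel is in degree $0$. With \eqref{2.3} this shows that the new pair is weakly toral.

$(c)$ Over some $F_m$, $\gamma'$ is conjugate to an element $\gamma''\in\ft(F_m)$. We have $\sigma(\gamma'')=\Ad(\theta)\gamma''$ for some $\theta\in N_G(T)$ of finite order. Enlarge $m$ so that $\theta^m=1$, and choose $x$ as in $(a)$. Then $\Ad(t^{-x})\gamma''$ is a graded semisimple element of $\LL$. It is conjugate to $\gamma'$ over $F$, because $H^1$ of a torus over $F$ vanishes. Multiply it by $t^{-r}$, with $r$ larger than the valuations of all roots on $\gamma''$.
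\end{proof}

\section{The comparison for weakly toral pairs}\label{c3}

\subsection{The main result}

Choose an Iwahori subgroup $I=P_{x'}$ with $x'$ generic and close to $x$. Then $P_x^+\subset I^+\subset I\subset P_x$. The orbits of $I$ in $\Fl$ are called {\it Schubert cells}.

\begin{Theorem}\label{t3.1}
Let $(x,\gamma)$ be a weakly toral pair. Consider the connection $A=x+\gamma$ and the Higgs field $\gamma$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] There is a bijection $\Psi\colon\Fl\to\Fl$ such that, for each $z\in\Fl$, the polar part of $A$ at $\Psi(z)$ is equal to the polar part of $\gamma$ at $z$. It maps each Schubert cell biholomorphically to itself. If the pair is toral, it is an algebraic automorphism of each Schubert cell.
\item[$(b)$] For each bound $\Sigma$, the spaces $Y_\Sigma(A)$ and $\Sp_\Sigma(\gamma)$ are homotopy equivalent. So are their intersections with any finite closed union $K$ of Schubert cells. Up to homotopy, these equivalences are compatible with enlarging $K$ and with the inclusions into $\Fl$.
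\item[$(c)$] Let $P$ be an Iwahori subgroup and $r\geq1$. The isomorphism
\[
H_*(Y_r(A),\Q)\cong H_*(\Sp_r(\gamma),\Q)
\]
from $(b)$ is equivariant for the affine Weyl group.
\end{enumerate}
\end{Theorem}

The proof occupies Sections~\ref{c3.2} and~\ref{c3.3}.

\begin{Remarks}\label{t3.2}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] By Lemma~\ref{t2.5}$(b)$, the theorem applies to every connection whose adjoint connection has only semisimple horizontal sections. By Lemma~\ref{t2.5}$(c)$, the affine Springer fiber of every regular semisimple element turns up on the Higgs side.
\item[$(ii)$] By part $(a)$, $Y_\Sigma(A)$ and $\Sp_\Sigma(\gamma)$ meet the same Schubert cells, in sets of the same dimension. For a toral pair these sets are isomorphic varieties. Then $Y_\Sigma(A)\cap K$ and $\Sp_\Sigma(\gamma)\cap K$ have the same class in the Grothendieck ring of varieties.
\item[$(iii)$] For $P=G(\OO)$, part $(a)$ implies that the gauge class of $A$ and the conjugacy class of $\gamma$ have the same image in $\fg(F)/\fg(\OO)$. This reduces the question which polar parts a system of differential equations can be given by formal gauge transformations to a question about conjugation.
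\item[$(iv)$] No continuity of $\Psi$ across different cells is claimed. The equivalence in $(b)$ is constructed from the same flows as $\Psi$, but it is another map.
\end{enumerate}
\end{Remarks}

\subsection{A flow on each Schubert cell}\label{c3.2}

For $\lambda\in\C$ and $g\in G(F)$ put
\begin{gather}\label{3.1}
B_\lambda(g)=\Ad(g^{-1})\gamma+\lambda\,\omega(g).
\end{gather}
By \eqref{2.1}, the $P$-orbit of $B_\lambda(g)$ in $\LL/\fp$ depends only on $gP$. We call it the {\it $\lambda$-polar part} at $gP$. For $\lambda=0$ it is the polar part of $\gamma$. For $\lambda=1$ it is that of $A$, because $x\in\fp$. This is the family of \cite{FZ10}, except that the summand $x$ of $A$ is also multiplied by $\lambda$.

The set $R$ in Lemma~\ref{t2.3} is countable and contains neither $0$ nor $1$. Fix a piecewise linear path $\lambda(\tau)$, $\tau\in[0,1]$, from $0$ to $1$ which avoids $R$. For a toral pair take $\lambda(\tau)=\tau$.

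\begin{Lemma}\label{t3.3}
Each Schubert cell $C$ has a continuous family of biholomorphic maps $\Psi_\tau\colon C\to C$, $\tau\in[0,1]$, with $\Psi_0={\rm id}$, such that the $\lambda(\tau)$-polar part at $\Psi_\tau(z)$ does not depend on $\tau$. The map $(\tau,z)\mapsto(\tau,\Psi_\tau(z))$ is a homeomorphism of $[0,1]\times C$. For a toral pair, the $\Psi_\tau$ are algebraic automorphisms.
\end{Lemma}

\begin{proof}
{\it Step 1: Coordinates.} Write $C=I^+wP/P$ with $w=t^\mu\dot w$, and $wPw^{-1}=P_y$. Let $\fn$ be the sum of those spaces $t^n\fg_\alpha\subset\Lie I^+$ which are not in $\fp_y$. It is a finite dimensional graded subalgebra of $\LL_{\geq0}$ which consists of nilpotent elements. We have
\[
\Lie I^+=\fn\oplus(\Lie I^+\cap\fp_y).
\]
Let $\pr$ be the projection to $\fn$. The map $\varphi\mapsto hwP$ with $h=\exp\varphi$ is an isomorphism $\fn\to C$. Because of $\omega(w)\in\ft$,
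\[
B_\lambda(hw)\equiv\Ad(w^{-1})B_\lambda(h)\mod\fp .
\]
So we have to keep the $P_y$-orbit of $B_\lambda(h)$ in $\LL/\fp_y$ constant.

Give the coordinates of the component $\varphi_d$ the weight $d$, and put $u=\exp\varphi_0\in G_x$. The part of degree $d$ of the operator $\Ad(h^{-1})$ is a polynomial of weight $d$ in $\varphi$. For $d=0$ it is $\Ad(u^{-1})$. The element
\[
\omega(h)=\frac{1-{\rm e}^{-\ad\varphi}}{\ad\varphi}\,(\delta\varphi)
\]
is in $\LL_{>0}$, and its component of degree $d$ is a polynomial of weight $d$.

\medskip\noindent
{\it Step 2: Transversality.} For each $d>0$ and each $\varphi_0$, the linear map
\begin{gather}\label{3.2}
\fm_d\to\LL_d/(\fp_y\cap\LL_d),\qquad \xi_d\mapsto\Ad(u^{-1})\xi_d,
\end{gather}
is surjective. Indeed, let $X\in\LL_{-d}$ be orthogonal to $\fp_y\cap\LL_d$ and to $\Ad(u^{-1})\fm_d$. By Lemma~\ref{t2.2} it is nilpotent. It also lies in the Cartan subalgebra $\Ad(u^{-1})\fa$. So $X=0$.

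A surjection of vector bundles on the affine space $\fn_0$ splits. Therefore \eqref{3.2} has a right inverse which is polynomial in $\varphi_0$. With these right inverses we solve, by increasing degree, the condition
\begin{gather}\label{3.3}
\Ad(h^{-1})\xi+\omega(h)\in\fp_y,\qquad \xi\in\fm_{>0}.
\end{gather}
Each $\xi_d$ is then a polynomial of weight $d$ in $\varphi$. For large $d$ we have $\LL_d\subset\fp_y$ and $\xi_d=0$.

\medskip\noindent
{\it Step 3: The flow.} Lemma~\ref{t2.3} gives $\eta=\eta(\lambda,\varphi)\in\fm_{>0}$ with
\begin{gather}\label{3.4}
(\lambda\delta+\ad\gamma)\eta=\xi .
\end{gather}
Each $\eta_d$ is a polynomial in $\varphi$ whose terms have weights $\leq d$. For a toral pair they have weights $<d$. Along the path $\lambda(\tau)$ consider the differential equation
\begin{gather}\label{3.5}
h^{-1}\dot h=\dot\lambda\cdot\pr\big(\Ad(h^{-1})\eta\big),
\end{gather}
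where the dot means ${\rm d}/{\rm d}\tau$. The left hand side is $\frac{1-{\rm e}^{-\ad\varphi}}{\ad\varphi}(\dot\varphi)$. This operator on $\fn$ is unipotent, and the part of degree $d$ of its inverse is a polynomial of weight $d$. So \eqref{3.5} says that $\dot\varphi_0=0$ and that $\dot\varphi_d$ is a polynomial with terms of weights $\leq d$. Thus, for $d>0$,
\begin{gather}\label{3.6}
\dot\varphi_d=M_d(\tau,\varphi_0)\,\varphi_d+N_d\big(\tau,(\varphi_{d'})_{d'<d}\big).
\end{gather}
Here $M_d$ and $N_d$ are polynomial in $\varphi$, with coefficients which are bounded and piecewise continuous in $\tau$.

Once the lower components are known, \eqref{3.6} is a linear differential equation. Therefore all solutions exist on the whole interval $[0,1]$, for any initial time, and depend holomorphically on the initial value. This defines the maps $\Psi_\tau$ and their inverses. For a toral pair, $M_d=0$ and $N_d$ is polynomial also in $\tau$. Then $\Psi_\tau$ and $\Psi_\tau^{-1}$ are polynomial maps.

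\medskip\noindent
{\it Step 4: The polar part is constant.} Put $B=B_\lambda(h)$ and $\nu=h^{-1}\dot h$ along a solution. Then \eqref{3.1} gives
\[
\dot B=(\lambda\delta+\ad B)\nu+\dot\lambda\,\omega(h),\qquad
(\lambda\delta+\ad B)\circ\Ad(h^{-1})=\Ad(h^{-1})\circ(\lambda\delta+\ad\gamma).
\]
By \eqref{3.5}, $\nu=\dot\lambda\,(\Ad(h^{-1})\eta-\kappa)$ with $\kappa\in\fp_y$. With \eqref{3.4} and \eqref{3.3} we obtain
\[
\dot B=\dot\lambda\,\big(\Ad(h^{-1})\xi+\omega(h)-\lambda\delta\kappa+[\kappa,B]\big)
\equiv\dot\lambda\,[\kappa,B]\mod\fp_y .
\]
The class of $B$ lies in a fixed finite dimensional $P_y$-module $t^{-k}\fp_y/\fp_y$. By the last formula it stays in one $P_y$-orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{t3.1}}\label{c3.3}

The flows on different cells need not fit together. The following lemma shows that this does not matter for the homotopy type.

\begin{Lemma}\label{t3.4}
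Let $X$ be a compact polyhedron with subpolyhedra $X'$ and $Y$, and put $U=Y\setminus X'$. Suppose that $Y\cap X'\hookrightarrow X'$ is a homotopy equivalence. Suppose also that there is a homeomorphism $X\setminus X'\cong[0,1]\times U$ which maps $u\in U$ to $(0,u)$. Then $Y\hookrightarrow X$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
By the first hypothesis, $Y$ is a strong deformation retract of $Y\cup X'$. Choose an open neighborhood $N$ of $Y\cup X'$ in $X$ of which $Y\cup X'$ is a strong deformation retract. The set $X\setminus N$ is compact. So is its projection $U_0\subset U$. Choose a continuous function $\chi\colon U\to[0,1]$ with compact support which is $1$ on $U_0$. The homotopy
\[
(\tau,u)\mapsto\big((1-s\chi(u))\tau,\,u\big),\qquad s\in[0,1],
\]
has compact support in $X\setminus X'$. It extends by the identity to $X$ and fixes $Y\cup X'$. For $s=1$ it maps the segments over $U_0$ into $Y$. All other segments lie in $N$ anyway. So it moves $X$ into $N$, and $Y\cup X'$ is a strong deformation retract of $X$.
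\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.1}]
$(a)$ On each cell take the map $\Psi_1$ of Lemma~\ref{t3.3}.

$(b)$ Let $E\subset[0,1]\times\Fl$ be the set of pairs $(\tau,z)$ such that the $\lambda(\tau)$-polar part at $z$ lies in $\Sigma$. Its fibers over $0$ and $1$ are $\Sp_\Sigma(\gamma)$ and $Y_\Sigma(A)$. For a finite closed union $K$ of cells put $E_K=E\cap([0,1]\times K)$. The condition on $(\lambda,z)\in\C\times K$ is Zariski closed, and the path is piecewise linear. So $E_K$ is a compact semialgebraic set. It can be triangulated compatibly with finitely many closed semialgebraic subsets.

We claim that the inclusion of the fiber over $0$ into $E_K$ is a homotopy equivalence. Write $K=K'\cup C$, where the cell $C$ is open in $K$ and $K'$ is its complement. By induction the claim holds for $K'$. Lemma~\ref{t3.3} gives a homeomorphism
\[
E_K\setminus E_{K'}\cong[0,1]\times(\Sp_\Sigma(\gamma)\cap C).
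\]
Now Lemma~\ref{t3.4}, with $X=E_K$ and $X'=E_{K'}$, gives the claim. The same argument with $\Psi_\tau\circ\Psi_1^{-1}$ applies to the fiber over $1$. So both inclusions
\begin{gather}\label{3.7}
\Sp_\Sigma(\gamma)\cap K\ \hookrightarrow\ E_K\ \hookleftarrow\ Y_\Sigma(A)\cap K
\end{gather}
are homotopy equivalences. They commute with enlarging $K$ and with the projections to $\Fl$. Enlarging $K$ gives cofibrations of all three spaces. Therefore the inclusions remain homotopy equivalences in the direct limit.

$(c)$ We recall the definition of the actions \cite[Section 5]{Lu96}, \cite[Section 6]{FZ10}. Let $P'\supset P$ be a parahoric subgroup with Lie algebra $\fp'$, reductive quotient $L$ and Weyl group $W_L$. Let $E$ and $E'$ be the families in $(b)$ for $t^{-r}\fp/\fp$ and $t^{-r}\fp'/\fp'$. Because $r\geq1$, the image of $t^rB_\lambda(g)$ in $\fl=\Lie L$ defines a map $E'\to[\fl/L]$. The projection $E\to E'$ is the pull back of the Grothendieck--Springer map $[\widetilde\fl/L]\to[\fl/L]$.

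Take for $K$ the preimage of a finite closed union of cells in $G(F)/P'$. By proper base change, the action of $W_L$ on the Grothendieck--Springer sheaf gives an action on the rational homology of all three spaces in \eqref{3.7}, and both inclusions are equivariant. On the two fibers these are, in the limit over $K$, the actions of Lusztig and of Frenkel and Zhu. The groups $W_L$ generate the affine Weyl group.
\end{proof}

\section{Arbitrary connections}\label{c4}

\subsection{The result}

Fix an irregular type $(x,Q)$, with $\fc$, $\fh$ and $H$ as in Definition~\ref{t2.4}. Let $W$ be the Weyl group of $H$. For $\Lambda\in\fh$, let $\cB_\Lambda$ be the Springer fiber, i.e., the variety of Borel subalgebras of $\fh$ which contain $\Lambda$. Let $\pi_\Lambda$ be the component group of the centralizer of $\Lambda$ in $H$. In this section homology has complex coefficients, and a group as a subscript means coinvariants. The groups $W$ and $\pi_\Lambda$ act on $H_*(\cB_\Lambda)$. The action of $W$ is normalized so that it is trivial on $H_0(\cB_0)$.

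By \eqref{2.3} there is a semisimple $\Lambda'\in\fh$ whose centralizer in $\fc$ is a Cartan subalgebra. After multiplication by a generic scalar it is nonresonant. We fix such a $\Lambda'$ and put
\[
\gamma=Q+\Lambda'.
\]
Then $(x,\gamma)$ is weakly toral. By Lemma~\ref{t2.5}$(a)$, every connection has the form considered in the next theorem, for some irregular type.

\begin{Theorem}\label{t4.1}
Let $\Sigma$ be a bound. There is an action of $W$ on $H_*(\Sp_\Sigma(\gamma))$ with the following property. For each nonresonant $\Lambda\in\fh$, and $A=x+Q+\Lambda$, there is a spectral sequence
\begin{gather}\label{4.1}
E^2_{pq}=\big(H_p(\cB_\Lambda)_{\pi_\Lambda}\otimes H_q(\Sp_\Sigma(\gamma))\big)_W
\ \Longrightarrow\ H_{p+q}(Y_\Sigma(A))_{\pi_\Lambda}.
\end{gather}
For $G={\rm GL}_n$, the group $\pi_\Lambda$ is trivial.
\end{Theorem}

The proof is given in Section~\ref{c4.3}.

\begin{Corollary}\label{t4.2}\quad
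\begin{enumerate}\itemsep=0pt
\item[$(a)$] Suppose that $\Lambda$ is a regular element of $\fh$. Let $W_s\subset W$ be the stabilizer of its semisimple part. Then $H_*(Y_\Sigma(A))_{\pi_\Lambda}\cong H_*(\Sp_\Sigma(\gamma))_{W_s}$.
\item[$(b)$] Suppose that $A$ is regular singular, i.e., $Q=0$. Then, as graded vector spaces,
\[
H_*(Y_r(A))_{\pi_\Lambda}\cong\big(H_*(\cB_\Lambda)_{\pi_\Lambda}\otimes H_*(\Sp_r(\gamma))\big)_W .
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
$(a)$ Here $\cB_\Lambda$ is finite, $H_0(\cB_\Lambda)=\C[W/W_s]$, and $\pi_\Lambda$ acts trivially on it.

$(b)$ After a conjugation in $H=G_x$, $\gamma$ is a regular element of $\ft$. So $t^r\gamma$ is equivalued. By \cite{GKM06}, $\Sp_r(\gamma)$ meets each $P_x$-orbit in an iterated affine space bundle over a smooth projective variety. The torus $T$ acts on this variety with finitely many fixed points. Therefore $\Sp_r(\gamma)$ has no odd homology. The same holds for $\cB_\Lambda$. So \eqref{4.1} degenerates.
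\end{proof}

\begin{Remarks}\label{t4.3}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The factor $H_*(\cB_\Lambda)$ is needed. Take $A=0$, $P=G(\OO)$ and $r=1$. For nilpotent $X\in\fg$ and $g=\exp(t^{-1}X)$ we have $g^{-1}\vartheta(g)=-t^{-1}X$. So $Y_1(0)$ contains a copy of the nilpotent cone, of dimension $|\Phi|$. The affine Springer fiber $\Sp_1(\gamma)$ has dimension $|\Phi|/2$ \cite{KL88}. The difference is the dimension of the flag variety $\cB_0$.
\item[$(ii)$] We do not know whether \eqref{4.1} always degenerates. The parts of $H_*(Y_\Sigma(A))$ on which $\pi_\Lambda$ acts nontrivially are not determined here.
\end{enumerate}
\end{Remarks}

\subsection{Facts from Springer theory}\label{c4.2}

Identify $\fh$ with its dual by $\langle\ ,\ \rangle$. Let $\cC$ be the category of $H$-equivariant perverse sheaves on $\fh$ such that the Fourier transform of the corresponding $D$-module is supported in the nilpotent cone. Let $\cG$ be the direct image of the constant sheaf under the Grothendieck--Springer map $\widetilde\fh\to\fh$. The group $W$ acts on it, and its stalk at $\Lambda$ computes $H^*(\cB_\Lambda)$.

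\begin{Theorem}[\cite{HK84,Lu84,Lu86,Lu87,Mi04}]\label{t4.4}\quad
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\cC$ is semisimple and stable under Verdier duality. Each object has the form
\[
(\cG\otimes V)^W[\dim\fh]\oplus\cK,
\]
where $V$ is a representation of $W$ and $\cK$ vanishes on the regular semisimple set. On this set $(\cG\otimes V)^W$ is the local system with monodromy $V$.
\item[$(b)$] For such a $\cK$ and any $\Lambda\in\fh$, the cohomology of the stalk $\cK_\Lambda$ has no $\pi_\Lambda$-invariant vector $\neq0$.
\end{enumerate}
\end{Theorem}

We indicate how this follows from the cited papers. Equivariant perverse sheaves on the nilpotent cone form a semisimple category. Its simple objects fall into the series of the generalized Springer correspondence \cite{Lu84}. The Fourier transforms of those in the principal series are the summands of $\cG[\dim\fh]$ \cite{HK84}. The Fourier transforms of the others are summands of complexes induced from cuspidal data on nonabelian Levi subalgebras \cite{Lu87,Mi04}. These vanish on the regular semisimple set. This is $(a)$.

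The restriction of such an induced complex to the nilpotent cone is a shifted sum of simple objects of its own series. Their cohomology sheaves contain only local systems of this series \cite[Section 24]{Lu86}. The trivial local system on any orbit is in the principal series. This is $(b)$ for nilpotent $\Lambda$.

For general $\Lambda$, with Jordan decomposition $s+e$, let $\fl$ be the centralizer of $s$, and choose a parabolic subalgebra $\fl\oplus\fu$. The set $\Lambda+\fu$ is one orbit of $\exp\fu$. So $\cK_\Lambda$ is, up to a shift, the stalk at $\Lambda$ of the parabolic restriction of $\cK$ to $\fl$. Parabolic restriction commutes with the Fourier transform \cite{Mi04}. Therefore the restriction is in the category $\cC$ of $\fl$, and in particular it is constant along the center of $\fl$. It vanishes at generic points of $\fl$. This reduces $(b)$ to the nilpotent element $e\in\fl$.

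\subsection{Proof of Theorem~\ref{t4.1}}\label{c4.3}

We construct one complex on $\fh$ whose stalks at all nonresonant $\Lambda$ are the cohomologies in question. Then we apply Theorem~\ref{t4.4} to it.

Let $K\subset\Fl$ be a finite closed union of $P_x$-orbits. Choose $N>0$ with $\Ad(g^{-1})\LL_{>N}\subset\fp$ for all $gP\in K$. For $Z\in\LL_{\geq0}$, the set $Y_\Sigma(x+Q+Z)\cap K$ depends only on the class of $Z$ in $S=\LL_{\geq0}/\LL_{>N}$. Define
\[
\cY=\{(Z,z)\in S\times K\,|\,z\in Y_\Sigma(x+Q+Z)\}.
\]
Let $f\colon\cY\to\fh$ map $(Z,z)$ to the orthogonal projection of $Z_0$ to $\fh$. It is $H$-equivariant. Put $k=\dim S-\dim\fh$ and
\[
\cS=Rf_!\,\C_{\cY}[2k].
\]
Enlarging $N$ multiplies $\cY$ by an affine space and does not change $\cS$.

\medskip\noindent
{\it Step 1: For nonresonant $\Lambda$, the stalk $\cS_\Lambda$ computes $H^*(Y_\Sigma(x+Q+\Lambda)\cap K)$.}

Let $Z=\Lambda+Z'$ with $Z'\in(\fc^\perp)_0+\LL_{>0}$. Suppose $Z'\in\LL_{\geq d}$, and write $Z'_d=\xi+\zeta$ with $\xi\in(\fc^\perp)_d$ and $\zeta\in\fc_d$. Here $\zeta=0$ if $d=0$. Lemma~\ref{t2.3}$(c)$, applied to $Q$ with $\lambda=0$, gives $\eta'\in\LL_{>d}$ with $[Q,\eta']=\xi$. If $d>0$, nonresonance gives $\eta''\in\fc_d$ with $(d+\ad\Lambda)\eta''=\zeta$. If $d=0$, put $\eta''=0$. Then $\eta=\eta'+\eta''\in\LL_{>0}$ satisfies
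\[
\delta\eta+[Q+Z,\eta]\equiv Z'_d\mod\LL_{>d}.
\]
So the gauge transformation $\exp\eta$ removes $Z'_d$ and does not change the terms of lower degree.

Finitely many such steps give an element $g(Z)\in P_x^+$ with
\[
g(Z)\cdot(x+Q+Z)\equiv x+Q+\Lambda\mod\LL_{>N}.
\]
Its coefficients are polynomials in $Z$, and it preserves $K$. Thus $f^{-1}(\Lambda)$ is a trivial family over an affine space of dimension $k$, with fiber $Y_\Sigma(x+Q+\Lambda)\cap K$. This proves the claim. The identification is $\pi_\Lambda$-equivariant, because the centralizer of $\Lambda$ fixes the point $Z=\Lambda$ of this affine space.

\medskip\noindent
{\it Step 2: The perverse cohomology sheaves of $\cS$ are in $\cC$.}

Let $X\in\fh$ be not nilpotent. Consider the linear form $\ell=\langle X,\cdot\rangle$ on $\fh$. We have $\ell(f(Z,z))=\langle X,Z\rangle$. Let $C\subset K$ be a Schubert cell, and let $\cY_C$ be the part of $\cY$ over it. Use the notation $y$, $\varphi$, $h$, $u$ from the proof of Lemma~\ref{t3.3}.

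The element $\Ad(u^{-1})X$ is not nilpotent. By Lemma~\ref{t2.2} it is not orthogonal to $\fp_y\cap\LL_0$, for any $\varphi_0$. So there is a polynomial map $v\colon\fn_0\to\fp_y\cap\LL_0$ with $\langle\Ad(u^{-1})X,v(\varphi_0)\rangle=1$. The translation
\[
Z\mapsto Z+c\,\Ad(h)v(\varphi_0),\qquad c\in\C,
\]
does not change the polar part of $x+Q+Z$ at $hwP$. It defines an action of the additive group on $\cY_C$ which adds $c$ to $\ell\circ f$. Therefore $\ell\circ f\colon\cY_C\to\C$ is a trivial fibration. As $K$ is a finite union of cells, $R\ell_!\,\cS$ has constant cohomology sheaves.

Now pass to the Verdier dual of $\cS$ and to the corresponding complex of holonomic $D$-modules. The fiber at $X$ of its Fourier transform is the de Rham cohomology of its direct image under $\ell$, twisted by the exponential function on the line. This direct image has constant cohomology, so the fiber vanishes. A holonomic complex whose fibers vanish on an open set is zero there. Thus the Fourier transform is supported in the nilpotent cone. The Fourier transform is exact, and $\cC$ is stable under duality. The claim follows.

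\medskip\noindent
{\it Step 3: The spectral sequence.}

By Theorem~\ref{t4.4}$(a)$,
\[
{}^p\mathcal H^{q+\dim\fh}(\cS)=(\cG\otimes V^q)^W[\dim\fh]\oplus\cK^q .
\]
The element $\Lambda'$ is regular semisimple in $\fh$ and nonresonant. Take the stalk at $\Lambda'$. Step~1 and Theorem~\ref{t3.1}$(b)$ give
\[
V^q=H^q(Y_\Sigma(x+\gamma)\cap K)=H^q(\Sp_\Sigma(\gamma)\cap K).
\]
The monodromy defines the action of $W$ on this space. It is independent of $\Lambda$.

Next take the stalk at a nonresonant $\Lambda$ of the perverse filtration of $\cS$, and pass to $\pi_\Lambda$-invariants. The summands $\cK^q$ drop out by Theorem~\ref{t4.4}$(b)$. With Step~1 we obtain a first quadrant spectral sequence
\[
E_2^{pq}=\big(H^p(\cB_\Lambda)^{\pi_\Lambda}\otimes H^q(\Sp_\Sigma(\gamma)\cap K)\big)^W
\ \Longrightarrow\ H^{p+q}(Y_\Sigma(A)\cap K)^{\pi_\Lambda}.
\]
All constructions are compatible with restriction to a smaller $K$. Dualizing and taking the direct limit over $K$ gives \eqref{4.1}.

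Finally let $G={\rm GL}_n$. Then $\fh$ is an associative algebra with unit group $H$. The centralizer of $\Lambda$ in $H$ is the unit group of a subalgebra, so it is connected. \qed

\end{document}
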